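\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill\ensuremath\Diamond\end{rem}}
\newcommand{\Subsection}[1]{\par\bigskip\noindent\textbf{#1.}\par\nopagebreak}

\newcommand\Cat{\mathrm{Cat}}
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\bN{\mathbb N}
\DeclareMathOperator\maps{maps}
\DeclareMathOperator*\colim{colim}

\title[Lax, oplax, or strong?]{Lax, oplax, or strong? Closed monoidal structures on $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

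\begin{document}

\begin{abstract}
The (op)lax square of Johnson-Freyd and Scheimbauer is governed by the Gray product, which is known to be unique once its restriction to all lax cubes is prescribed. We remove that prescription. There are exactly three biclosed monoidal structures on $(\infty,2)$-categories, corresponding to strong, lax, and oplax transformations. For every $n\le\omega$, a biclosed monoidal structure on $(\infty,n)$-categories whose cubes have the expected dimensions is the Gray product, up to reversing morphisms, and exactly one structure has arrow categories whose fibers are the hom categories. For $n\ge3$ some hypothesis is necessary: we construct partially lax squares, of which there is a continuum when $n=\omega$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

How many kinds of natural transformation are there between functors of higher categories? Three are in everyday use: strong, lax, and oplax. We take a ``kind of transformation'' to be given by the internal hom of a biclosed monoidal structure. We show that the familiar list is then complete for $(\infty,2)$-categories and incomplete for $(\infty,n)$-categories when $n\geq3$. We also show that, in every dimension, lax transformations are determined by the formal property which makes trivially-twisted field theories agree with untwisted ones.

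Throughout, $n\le\omega$, an \emph{$n$-category} is an $(\infty,n)$-category, and $\Cat_n$ is the $(\infty,1)$-category of these. A monoidal structure on $\Cat_n$ is \emph{biclosed} if it preserves colimits in each variable.

\Subsection{The (op)lax square and the Gray product}

Johnson-Freyd and Scheimbauer \cite{JFS} write down computads $\Theta^{\vec k;\vec l}$ and use them to attach to each $n$-category $\cC$ its \emph{(op)lax square} $\cC^\Box$. Their main theorem \cite[Theorem 5.11]{JFS} says that $\cC^\Box$ is a complete $n$-fold Segal object in complete $n$-fold Segal spaces. Lax and oplax transfors are then functors into its rows and columns.

Any biclosed monoidal structure $\otimes$ has a square of its own,
\begin{equation}\label{eq.square}
\cC^\Box_{\vec k;\vec l}=\maps\bigl(\Theta^{\vec k}\otimes\Theta^{\vec l},\cC\bigr),
\end{equation}
where $\Theta^{\vec k}$ is the walking $\vec k$-tuple of composable morphisms. It satisfies the conclusion of their theorem, because the Segal, completeness, and constancy conditions all express colimits among the $\Theta^{\vec k}$. The shapes of \cite{JFS} are those of the \emph{Gray product} $\boxtimes$, which was constructed for strict categories in \cite{Gray,ABS} and for weak ones in \cite{Ver,Cam}, among other places.

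The strongest uniqueness theorems available are due to Campion and Maehara \cite{CM} for $n=2$ and to Campion \cite{Cam} in general; see also \cite{KN,Moduli}. They say that $\boxtimes$ is the only biclosed monoidal structure which extends the strict Gray product of lax cubes. The entire combinatorics of cubes is thus part of the hypothesis, and Campion asks in the introduction of \cite{Cam} for a characterization that assumes less.

\Subsection{Classification}

In dimension two nothing needs to be assumed.

\begin{theorem}\label{thm.two}
The space of biclosed monoidal structures on $\Cat_2$ is discrete and has three points: the Cartesian product, the Gray product, and the Gray product with its factors exchanged. The corresponding space for $\Cat_1$ is contractible.
\end{theorem}

\begin{remark}
Foltz, Lair, and Kelly \cite{FLK} proved that the ordinary category of strict categories has exactly two biclosed monoidal structures. Bourke and Gurski \cite{BG} list five on strict $2$-categories and ask whether there are others. Theorem~\ref{thm.two} answers the homotopy-invariant form of that question. We make no claim about the strict form.
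\end{remark}

The \emph{dimension} of an $n$-category is the least $k$ for which it is a $k$-category. For a set $S$ of positive integers, let $\rho_S$ be the automorphism of $\Cat_n$ reversing the $j$-morphisms for $j\in S$. For finite $n$ these \emph{reversals} are all of the automorphisms \cite{BSP}. Put $X\boxtimes^SY=\rho_S(\rho_SX\boxtimes\rho_SY)$. In general it is enough to know the dimensions of the cubes.

\begin{theorem}\label{thm.dim}
Let $1\le n\le\omega$. For a biclosed monoidal structure $\otimes$ on $\Cat_n$, the following are equivalent:
\begin{enumerate}
\item $[1]^{\otimes k}$ has dimension $k$ for every finite $k\le n$;
\item the identity functor lifts to a monoidal equivalence between $\otimes$ and $\boxtimes^S$, for some set $S$ of integers $j$ with $2\le j\le n$.
\end{enumerate}
The set $S$ is unique, and the lift is unique up to contractible choice. In particular, for finite $n$ there are exactly $2^{n-1}$ such structures.
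\end{theorem}

The \emph{arrow category} of $\otimes$ is defined by $\maps(X,\cC^\downarrow)=\maps(X\otimes[1],\cC)$. We say that $\otimes$ has the \emph{looping property} if there is an equivalence
\[\{x\}\times_\cC\cC^\downarrow\times_\cC\{y\}\simeq\cC(x,y),\]
natural in $(\cC,x,y)$. This property is the reason that lax trivially-twisted field theories are absolute field theories \cite[Proposition 6.12, Theorem 7.4]{JFS}. It fails for the strong and oplax notions \cite[Remark 6.13]{JFS}, and Scheimbauer and Stempfhuber \cite{SS} found that other reversals do not help. In fact it is a definition in disguise.

\begin{theorem}\label{thm.loop}
For $1\le n\le\omega$, the Gray product is the only biclosed monoidal structure on $\Cat_n$ with the looping property.
\end{theorem}

\Subsection{Partially lax squares}

One might now expect every biclosed monoidal structure to be Cartesian or some $\boxtimes^S$. This holds precisely when $n\le2$. Call $w:\bN\to\mathbb R$ a \emph{weight} if $w(0)=0$ and $w(i+j)\le w(i)+w(j)$. A weight prescribes a kind of transfor: the component of a $j$-transfor at an $i$-morphism must be invertible unless $w(i+j)=w(i)+w(j)$.

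\begin{theorem}\label{thm.weights}
Every weight $w$ determines a biclosed monoidal structure $\boxtimes_w$ on $\Cat_n$, and hence a double $(\infty,n)$-category \eqref{eq.square} for every $n$-category $\cC$. For each $n\ge3$, one of these structures is neither Cartesian nor of the form $\boxtimes^S$. For $n=\omega$ they include a continuum of structures, no two of which are conjugate under a reversal.
\end{theorem}

The (op)lax square is the case $w=0$. Other localizations of the Gray product appear in \cite{CKM} and \cite[Appendix A]{RZ}.

\begin{remark}
We do not obtain a list of all biclosed monoidal structures for $n\ge3$. In particular, we do not know whether $[1]^{\otimes k}$ can have dimension greater than $k$.
\end{remark}

\Subsection{Organization of the paper}

Section~\ref{sec.collages} fixes notation and collects some lemmas on colimits. As in \cite{FLK,BG}, we study a monoidal structure through a cocategory, here the cylinder $-\otimes[1]$. Section~\ref{sec.cyl} attaches to any cylinder a sequence of intervals $H_0,H_1,\dots$, which describe the components of a transformation at objects, $1$-morphisms, and so on. In Section~\ref{sec.intervals} we use associativity and completeness to show that a one-dimensional $H_k$ is a point or a single arrow. Section~\ref{sec.signs} recovers the cylinder from the directions of these arrows. Section~\ref{sec.class} recovers the monoidal structure from the cylinder, using a theorem of Loubaton \cite{Lou}, and proves Theorems~\ref{thm.two}, \ref{thm.dim}, and~\ref{thm.loop}. Theorem~\ref{thm.weights} is proved in Section~\ref{sec.weights}.

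\section{Higher categories and collages}\label{sec.collages}

All limits and colimits are homotopy-invariant, and $\omega-1=\omega$. The inclusion $\Cat_k\subseteq\Cat_n$ has a left adjoint $\tau_k$ and a right adjoint $\iota_k$, and $\Cat_\omega$ is the limit of the $\Cat_k$ along the right adjoints. The maps $\iota_k\cC\to\cC$ are monomorphisms with colimit $\cC$. For $n\geq1$ we regard $n$-categories as complete categories enriched in the Cartesian closed category $\Cat_{n-1}$.

The \emph{suspension} $\Sigma Z$ has two objects $0,1$, with $Z$ as the category of morphisms from $0$ to $1$. As a functor to bipointed $n$-categories, $\Sigma$ is fully faithful and cocontinuous. We write $[Z_1,\dots,Z_r]$ for $\Sigma Z_1,\dots,\Sigma Z_r$ glued end to end. The walking $k$-morphism is $D_k=\Sigma^k\ast$, with boundary $\partial D_k=\Sigma^k\emptyset$. The $D_k$ generate $\Cat_n$ under colimits.

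An $n$-category is \emph{gaunt} if all its spaces of cells are discrete. Gaunt $n$-categories form an ordinary category, a full subcategory of strict $n$-categories \cite{BSP}. Joyal's category $\Theta_n$ is defined by $\Theta_0=\{\ast\}$, $\Theta_{d}=\{[\theta_1,\dots,\theta_r]:r\ge0,\ \theta_l\in\Theta_{d-1}\}$, and $\Theta_\omega=\bigcup_d\Theta_d$. Its objects are gaunt, and it is dense in $\Cat_n$.

The first lemma adapts an argument of \cite{FLK}.

\begin{lemma}\label{lem.unit}
The identity functor of $\Cat_n$ has a contractible space of endomorphisms. The unit of every biclosed monoidal structure on $\Cat_n$ is $\ast$.
\end{lemma}
\begin{proof}
By density, the endomorphisms in question are those of the identity functor of the ordinary category $\Theta_n$. A self-map of $D_k$ fixing its boundary is the identity. So such an endomorphism is trivial on each $D_k$ by induction, and therefore on all of $\Theta_n$.

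The unit $I$ is nonempty, since $\emptyset\otimes X=\emptyset$. Choose a constant map $e:I\to\ast\to I$. Then $e\otimes-$ is an endomorphism of the identity functor, and its component at $I$ is $e$. Thus $e\simeq\id_I$, and $I$ is a retract of $\ast$.
\end{proof}

For $W\to[r]$, write $W_i$ for the fiber over $i$ and $W_{ij}$ for the preimage of $[i,j]=\{i,\dots,j\}$. The following facts are standard; see \cite{Hau} for enriched profunctors and their composition.

\begin{lemma}\label{lem.collage}
Let $n\ge1$.
\begin{enumerate}
\item An $n$-category $W\to[1]$ is the same as a pair $W_0,W_1$ with an enriched profunctor $P:W_0^\op\times W_1\to\Cat_{n-1}$; we call $W$ the \emph{collage} of $P$. Extensions to $W$ of functors $u:W_0\to\cC$ and $v:W_1\to\cC$ are the same as maps $P\to\cC(u-,v-)$.
\item The pushout $W=W_{01}\cup_{W_1}W_{12}$ of two collages lies over $[2]$, restricts to the given collages, and has $W(x,z)=\int^{y\in W_1}W(x,y)\times W(y,z)$ for $x\in W_0$ and $z\in W_2$.
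\item The functor $W\mapsto W_{ij}$ on $n$-categories over $[r]$ preserves colimits.
\end{enumerate}
\end{lemma}
\begin{proof}
A category over $[r]$ with given objects is an upper triangular algebra in $\Cat_{n-1}$-valued matrices, and its completeness is a condition on the fibers alone. For $r=1$ such an algebra consists of two algebras and a bimodule. For $r=2$ it consists of three algebras, three bimodules, and a bimodule map $P_{01}\otimes_{W_1}P_{12}\to P_{02}$. A functor $W\to\cC$ is a functor $W\to\cC\times[r]$ over $[r]$. This gives (1) and (2).

By (1), the functor $W\mapsto W_0$ on categories over $[1]$ has a right adjoint, which sends $\cC$ to the collage of the terminal profunctor from $\cC$ to $\ast$. The same goes for $W\mapsto W_1$. Restricting first to $[0,j]$ and then to $[i,j]$ gives (3).
\end{proof}

We record two consequences. First, colimits of collages under $W_0\sqcup W_1$ are computed pointwise on profunctors. Second, the \emph{collapse}
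\[\overline W=W\cup_{W_0\sqcup W_1}(\ast\sqcup\ast)\]
has trivial fibers, so it is a suspension. If $W_0$ and $W_1$ are $1$-categories, then $\overline W=\Sigma(\colim P)$ by (1).

\begin{lemma}\label{lem.ends}
Let $k,n\geq1$, let $E:\Cat_k\to\Cat_n$ be cocontinuous, and let $h:E([1])\to[1]$ send $E(\{i\})$ to $i$ for $i=0,1$. Then for every $Z$, the fiber over $i$ of $E(\Sigma Z)\to E([1])\to[1]$ is $E(\{i\})$.
\end{lemma}
\begin{proof}
We treat $i=0$; the other case is symmetric. Let $F$ be the fiber. The map $E(\{0\})\to F$ has a retraction, induced by $\Sigma Z\to\ast$, so it suffices to find a section.

Let $A=[\ast,Z]$, and let $c:\Sigma Z\to A$ be the full subcategory on the first and last objects. Let $s:A\to\Sigma Z$ collapse the first factor and $t:A\to[1]$ the second. Then $sc=\id$, and $tc$ is the projection. In $E(A)=E([1])\cup_{E(\ast)}E(\Sigma Z)$, the last two terms are sent to $1$ by $h\circ E(t)$. By Lemma~\ref{lem.collage}(3), the restriction of $E(c)$ to $F$ therefore factors through $E([1])$. On $E([1])$ the map $E(s)$ factors through $E(\{0\})$. So the monomorphism $F\to E(\Sigma Z)$ factors through $E(\{0\})$, which gives the section.
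\end{proof}

\begin{lemma}\label{lem.spaces}
Every cocontinuous functor $\Psi:\Cat_1\to\Cat_0$ inverts $[1]\to\ast$.
\end{lemma}
\begin{proof}
Colimits of spaces are stable under pullback. Passing to the fiber over a point of $\Psi(\ast)$, we may thus assume $\Psi(\ast)=\ast$. Put $L=\Psi([1])$, so that $\Psi([m])$ is a chain of $m$ copies of $L$. The long edge of $[2]$ gives $c:L\to L\vee L$, and collapsing either copy turns $c$ into the identity. Collapsing the edges $02$ and $13$ of $[3]$ yields $\ast$ in $\Cat_1$ \cite[Lemma 2.5]{JFS}, so
\begin{equation}\label{eq.complete}
\Psi([3])\cup_{L\sqcup L}(\ast\sqcup\ast)\simeq\ast.
\end{equation}

For $x\in L$, the point $c(x)$ lies in one of the two copies. Collapsing that copy shows that $x$ is connected to an endpoint of $L$. If the two endpoints were in different components, the left side of \eqref{eq.complete} would have two components. So $L$ is connected.

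By Mayer--Vietoris and \eqref{eq.complete}, the map $(a,b)\mapsto(a,a+b,b)$ from $\mathrm H_q(L)^2$ to $\mathrm H_q(L)^3$ is onto for $q\ge1$. Hence $L$ is acyclic, and $G=\pi_1L$ is perfect. Finally $c$ induces $G\to G*G$, whose composite with either projection is an isomorphism. Its image meets every conjugate of either factor trivially, so $G$ is free by the Kurosh subgroup theorem (compare \cite{Kan}). A free perfect group is trivial, so $L\simeq\ast$.
\end{proof}

\section{Cylinders and their derivatives}\label{sec.cyl}

\begin{definition}
A \emph{cylinder} on $\Cat_n$ is a functor $\odot:\Cat_n\times\Cat_1\to\Cat_n$, cocontinuous in each variable, with a natural equivalence $X\odot\ast\simeq X$. We write $TX=X\odot[1]$, with \emph{ends} $i_0,i_1:X\to TX$ and projection $p:TX\to X$. The \emph{interval} of $\odot$ is the bipointed $n$-category $H=T(\ast)$. The \emph{opposite} cylinder is $(X,A)\mapsto X\odot A^\op$.

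A cylinder is \emph{multiplicative} if there is a natural transformation $\kappa:(X\odot A)\odot B\to X\odot(A\times B)$ whose restrictions to $A=\ast$ and to $B=\ast$ are naturally homotopic to the identity.
\end{definition}

By Lemma~\ref{lem.unit}, a biclosed monoidal structure restricts to a cylinder with interval $[1]$. This cylinder is multiplicative, via the associator and the projection $A\otimes B\to A\times B$.

The next construction is modelled on the recursive formula for the Gray cylinder of a suspension (see for example \cite{AM}). Let $n\ge1$. By Lemma~\ref{lem.ends}, the fibers of $\Sigma Z\odot A\to\Sigma Z\to[1]$ are $\{0\}\odot A$ and $\{1\}\odot A$.

\begin{definition}
The \emph{derivative} of $\odot$ is the functor $\odot':\Cat_{n-1}\times\Cat_1\to\Cat_{n-1}$ obtained by collapsing these fibers:
\[\Sigma(Z\odot'A)=\overline{\Sigma Z\odot A}.\]
\end{definition}

\begin{lemma}
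The derivative is a cylinder. It is multiplicative if $\odot$ is.
\end{lemma}
\begin{proof}
Bipointed maps from $\overline{\Sigma Z\odot A}$ to $(\cC,x,y)$ form a fiber of
\[\maps(\Sigma Z\odot A,\cC)\to\maps(\partial D_1\odot A,\cC),\]
namely the fiber over the pair of constant maps. This takes colimits in $Z$ or in $A$ to limits, so $\odot'$ is cocontinuous in each variable. Clearly $Z\odot'\ast=Z$. Since $-\odot B$ preserves pushouts, $\Sigma((Z\odot'A)\odot'B)$ is the collapse of $(\Sigma Z\odot A)\odot B$. The map $\kappa$ and its two homotopies are natural for $\partial D_1\to\Sigma Z$, so they descend to the collapses.
\end{proof}

Let $H_k\in\Cat_{n-k}$ be the interval of the $k$th derivative. We set $\epsilon_k=+$ if $H_k\simeq[1]$ as a bipointed category, and $\epsilon_k=-$ if $H_k\simeq[1]^\op$. A cylinder is \emph{nondegenerate} if one of these holds for every $k<n$, and the $\epsilon_k$ are then its \emph{signs}. Passing to the opposite cylinder changes every sign and leaves the functor $T$ alone.

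If $\epsilon_0=+$, then $\ast\odot[m]=[m]$. This is natural in $[m]$, because maps of posets are determined on objects. We call $h:X\odot[m]\to\ast\odot[m]=[m]$ the \emph{height}. If $\epsilon_0=-$, the height takes values in $[m]^\op$.

\begin{lemma}\label{lem.square}
Suppose $n\geq1$ and $\epsilon_0=+$.
\begin{enumerate}
\item The full subcategory of $X\odot[m]$ on the heights in $[i,j]$ is $X\odot[i,j]$.
\item $\Sigma Z\odot[m]$ is a collage of two copies of $[m]$. The category of morphisms from $(0,i)$ to $(1,j)$ is $Z\odot'[i,j]$ for $i\le j$, and is empty otherwise. The collapse sends it to $Z\odot'[m]$ by the evident map.
\item The collapse $T\Sigma Z\to\Sigma T'Z$ has a section, and $\dim T\Sigma Z\le1+\dim T'Z$.
\end{enumerate}
Statements \textup{(1)} and \textup{(3)} also hold when $\epsilon_0=-$.
\end{lemma}
\begin{proof}
For $m=1$, statement (1) is Lemma~\ref{lem.ends} for $X\odot-$. The general case follows by gluing, using Lemma~\ref{lem.collage}(3). For (2) we may then assume $[i,j]=[m]$. The collapse is the suspension of a colimit over $[m]^\op\times[m]$, and this category has terminal object $(0,m)$. For $m=1$ we find that $T\Sigma Z$ has four objects, with the following categories of morphisms:
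\[
\begin{tikzcd}
(0,0)\ar[r,"Z"]\ar[d,"\ast"']\ar[dr,"T'Z" description]&(1,0)\ar[d,"\ast"]\\
(0,1)\ar[r,"Z"']&(1,1).
\end{tikzcd}
\]
The diagonal gives the section. The bound on dimension follows since $Z$ is a retract of $T'Z$. For $\epsilon_0=-$, pass to the opposite cylinder.
\end{proof}

\begin{lemma}\label{lem.one}
Suppose $n=1$ and $H$ is $\ast$, $[1]$, or $[1]^\op$. Then $X\odot A\to X\times(\ast\odot A)$ is an equivalence.
\end{lemma}
\begin{proof}
By cocontinuity we may take $X=A=[1]$. Lemma~\ref{lem.spaces}, applied to $\ast\odot'-$, gives $H_1=\ast$. If $H=\ast$, then $T[1]$ is its own collapse $\Sigma H_1=[1]$. Otherwise $T[1]$ is a commutative square by Lemma~\ref{lem.square}.
\end{proof}

\begin{lemma}\label{lem.reverse}
Suppose $1\notin S$. If $\odot$ is nondegenerate, then so is $X\odot^SA=\rho_S(\rho_SX\odot A)$. Its $k$th sign differs from that of $\odot$ exactly when $k+1\in S$.
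\end{lemma}
\begin{proof}
For any $S$, put $S'=\{j\ge1:j+1\in S\}$. Then $\rho_S\Sigma\simeq\Sigma\rho_{S'}$, with the base points exchanged if $1\in S$. Hence $(\odot^S)'=(\odot')^{S'}$. The interval of $\odot^S$ is $\rho_SH$, which is $H$ reversed exactly when $1\in S$. Now iterate.
\end{proof}

\section{One-dimensional intervals}\label{sec.intervals}

Many categories other than $[1]$ carry a cocategory structure. The walking retraction is an example, since retractions compose. It suggests transformations whose naturality $2$-morphisms come with a chosen splitting. The following result shows that no such notion is associative.

\begin{proposition}\label{prop.interval}
Let $\odot$ be a multiplicative cylinder on $\Cat_n$, $n\geq1$. If its interval $H$ is a $1$-category, then $H$ is $\ast$, $[1]$, or $[1]^\op$.
\end{proposition}

The proof combines connections, in the sense of \cite{ABS}, with the split linear extensions of \cite{BW}.

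\begin{proof}
For an object $x\in X$, write $j_x:H=T(\{x\})\to TX$.

\textbf{Connections.} For $\mu=\max$ or $\min:[1]\times[1]\to[1]$, let $\gamma_\mu=(\ast\odot\mu)\circ\kappa:TH\to H$. For $e\in\{0,1\}$ we have
\[\gamma_\mu i_e\simeq\ast\odot\mu(-,e),\qquad\gamma_\mu j_e\simeq\ast\odot\mu(e,-).\]
These four homotopies agree at the corners, because by naturality they come there from homotopies between self-maps of $\ast$. Thus $\gamma_{\max}$ is the identity along $i_0,j_0$ and constant along $i_1,j_1$. For $\gamma_{\min}$ the roles of $0$ and $1$ are exchanged.

Since $H$ is a $1$-category, both maps factor through $\tau_1TH$. We will use nothing else about $\kappa$. So we may replace $\odot$ by the cylinder $\tau_1(X\odot A)$ on $\Cat_1$, and assume $n=1$.

\textbf{Objects.} The long edge $H\to\ast\odot[2]=H\vee H$ sends each object $x$ into one of the two copies, up to equivalence. Collapsing that copy shows that $x\simeq0$ or $x\simeq1$. Moreover $\tau_0H\simeq\ast$, by Lemma~\ref{lem.spaces} for $\tau_0(\ast\odot-)$.

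\textbf{Squares commute.} We claim that for $f:x\to y$ in $X$, and $g:e\to e'$ in $H$ with $e,e'\in\{0,1\}$, there is a homotopy
\begin{equation}\label{eq.comm}
j_y(g)\circ i_e(f)\simeq i_{e'}(f)\circ j_x(g)\quad\text{in }TX.
\end{equation}
We may take $X=[1]$. By Lemma~\ref{lem.ends}, $T[1]$ is the collage of a profunctor from $H$ to itself. Taking $\pi_0$ gives a set-valued profunctor $P$ on the homotopy category $\mathrm hH$. The map $T[1]\to T(\ast)$ induces $\pi:P\to\mathrm hH(-,-)$. Both sides of \eqref{eq.comm} lie over $g$, so it suffices to show that $\pi$ is injective.

Let $M=\mathbb Z[P]$. Let $\cM$ be the ordinary category with the objects of $\mathrm hH$, with $\cM(x,y)=\mathrm hH(x,y)\times M(x,y)$, and with composition
\[(v,\beta)\circ(u,\alpha)=(vu,\;v\alpha+\beta u).\]
Let $z:H\to\cM$ be $u\mapsto(u,0)$. For each integer $k$ there is a functor $\phi_k:T[1]\to\cM$ which is $z$ on both fibers and sends $c\in P$ to $(\pi c,k[c])$. Let $G$ be the right adjoint of $T$. Then $\phi_k$ is an endomorphism of the object $z$ in the $1$-category $G\cM$, and $\phi_0$ is its identity.

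We compute composites. By Lemma~\ref{lem.collage}(2), the long edge $T[1]\to T[2]$ sends $c$ to a composite $b\circ a$ of elements of the two copies of $P$. The two degeneracies $[2]\to[1]$ give $c=\pi(b)a=b\,\pi(a)$. Hence $\phi_l\circ\phi_k$ sends $c$ to
\[(\pi b,l[b])\circ(\pi a,k[a])=(\pi c,(k+l)[c]).\]
So $\phi_1$ is invertible, with inverse $\phi_{-1}$. By completeness of $G\cM$, the functor $\phi_1$ factors through $T[1]\to T(\ast)$ up to natural isomorphism. It therefore identifies parallel elements $c,c'$ with $\pi c=\pi c'$. Then $[c]=[c']$ in $\mathbb Z[P]$, so $c=c'$.

\textbf{Morphisms in both directions.} Suppose $H$ contains $f:0\to1$ and $g:1\to0$. Applying $\gamma_{\max}$ and $\gamma_{\min}$ to \eqref{eq.comm} gives $\id_1\simeq fg$ and $gf\simeq\id_0$. So all objects of $H$ are equivalent, and every morphism $0\to1$ is invertible. Hence $H$ is a groupoid, and $H=\tau_0H=\ast$.

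\textbf{Morphisms in one direction.} Since $\tau_0H$ is connected, there is some morphism between $0$ and $1$. Passing to the opposite cylinder if necessary, we may assume that there is a morphism $f:0\to1$ and none from $1$ to $0$. This gives a functor $H\to[1]$. Lemma~\ref{lem.ends} shows that $H=\Sigma K$ for a space $K$, and that the fibers of $TX\to H\to[1]$ are the two ends.

Collapsing the ends gives $\Sigma\Psi(X)$ for a cocontinuous $\Psi:\Cat_1\to\Cat_0$. Here $\Psi(\ast)=K$, and $\Psi([1])$ is the space of morphisms from $i_0(0)$ to $i_1(1)$ in $T[1]$. By Lemma~\ref{lem.spaces}, the two maps $K\rightrightarrows\Psi([1])$ are sections of one equivalence, so they are homotopic. This says that \eqref{eq.comm} holds for our $f$ as a homotopy between functions of $g\in K$. Applying $\gamma_{\max}$ gives a homotopy from the constant map at $f$ to $\id_K$. So $K\simeq\ast$ and $H\simeq[1]$.
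\end{proof}

\begin{proposition}\label{prop.nondeg}
Let $\otimes$ be a biclosed monoidal structure on $\Cat_n$ such that $[1]^{\otimes k}$ has dimension $k$ for every finite $k\le n$. Then its cylinder is nondegenerate.
\end{proposition}
\begin{proof}
We have $H_0=[1]$. Let $1\le k<n$, and suppose that each of $H_0,\dots,H_{k-1}$ is $[1]$ or $[1]^\op$. By Lemma~\ref{lem.square}(3), for $j\le k$ the category $\Sigma^jH_j$ is a retract of $TD_j$, and $\dim TD_j\le j+\dim H_j$.

In particular $D_{j+1}$ is a retract of $TD_j$ for $j<k$. So $D_k$ is a retract of $T^k(\ast)=[1]^{\otimes k}$, and $\Sigma^kH_k$ is a retract of $[1]^{\otimes(k+1)}$. It follows that $H_k$ is a $1$-category, and Proposition~\ref{prop.interval} applies to the $k$th derivative. If $H_k$ were $\ast$, then $TD_j$ would be a $k$-category for all $j\le k$. Then $T$ would preserve $\Cat_k$, contradicting $\dim[1]^{\otimes(k+1)}=k+1$.
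\end{proof}

\section{Nondegenerate cylinders}\label{sec.signs}

Multiplicativity plays no role in this section. Its main result is the following.

\begin{proposition}\label{prop.signs}
Two nondegenerate cylinders on $\Cat_n$, $n\geq1$, with the same signs are equivalent.
\end{proposition}

We will compute $\theta\odot[m]$ for $\theta\in\Theta_n$ and find that it is gaunt, so that no higher coherences arise. This takes two lemmas.

\begin{lemma}\label{lem.coend}
Let $A$ and $B$ be $k$-categories, $k\geq1$, with height functors $h$ to $[m]$. The map
\[\int^{t\in[m]}A_{\le t}\times B_{\ge t}\longrightarrow A\times B\]
is fully faithful, and its image consists of the pairs $(x,y)$ with $h(x)\le h(y)$. The same holds if both height functors take values in $[m]^\op$.
\end{lemma}
Here the subscripts denote full subcategories, and the inequalities are between integers.
\begin{proof}
The second case follows from the first by reversing $1$-morphisms. Let $W^t\subseteq A\times B$ be the full subcategory where $h(x)\le\min(t,h(y))$, so that $W^0=A_{\le0}\times B_{\ge0}$. Since $[m]$ is free on a graph, the coend is an iterated pushout. It suffices to show that
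\[W^{t+1}=W^t\cup_{A_{\le t}\times B_{\ge t+1}}\bigl(A_{\le t+1}\times B_{\ge t+1}\bigr).\]
Map $W^{t+1}$ to $[2]$ by sending $(x,y)$ to $0$ if $h(y)\le t$, to $2$ if $h(x)=t+1$, and to $1$ otherwise. The three terms of the pushout are the preimages of $[0,1]$, $\{1\}$, and $[1,2]$. For $(x,y)$ over $0$ and $(x',y')$ over $2$, Lemma~\ref{lem.collage}(2) computes the morphisms in the pushout as
\[\int^{a\in A_{\le t}}A(x,a)\times A(a,x')\;\times\int^{b\in B_{\ge t+1}}B(y,b)\times B(b,y').\]
Since $x\in A_{\le t}$ and $y'\in B_{\ge t+1}$, this is $A(x,x')\times B(y,y')$ by the Yoneda lemma.
\end{proof}

For $X=[Z_1,\dots,Z_r]$, let $q_l:X\to\Sigma Z_l$ collapse all the factors except the $l$th. It induces a functor $X\odot[m]\to\Sigma Z_l\odot[m]\to\Sigma(Z_l\odot'[m])$.

\begin{lemma}\label{lem.homs}
Let $n\ge2$, and let $\odot$ be nondegenerate with $\epsilon_0=+$. The objects of $[Z_1,\dots,Z_r]\odot[m]$ are the pairs $(a,i)\in[r]\times[m]$. There are no morphisms from $(a,i)$ to $(b,j)$ unless $a\le b$ and $i\le j$. In that case the $q_l$ identify the category of such morphisms with the full subcategory of $\prod_{a<l\le b}Z_l\odot'[m]$ on the tuples satisfying
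\[i\le h(z_{a+1})\le\dots\le h(z_b)\le j.\]
Composition is concatenation of tuples.
\end{lemma}
\begin{proof}
The last assertion holds because the $q_l$ induce functors. For $r=1$ the rest is Lemma~\ref{lem.square}(2), together with Lemma~\ref{lem.square}(1) for $\odot'$.

For $r>1$, our category is the pushout of $[Z_1,\dots,Z_{r-1}]\odot[m]$ and $\Sigma Z_r\odot[m]$ along $[m]$. By induction and Lemma~\ref{lem.collage}(2), only the morphisms from $(a,i)$ to $(r,j)$ with $a<r-1$ remain to be computed. Let $A$ be the category of morphisms from $(a,i)$ to $(r-1,m)$, with height $h(z_{r-1})$, and let $B=Z_r\odot'[0,j]$. The morphisms from $(a,i)$ to $(r-1,t)$ form $A_{\le t}$, and those from $(r-1,t)$ to $(r,j)$ form $B_{\ge t}$. Now apply Lemma~\ref{lem.coend}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.signs}]
A cylinder is left Kan extended from $\Theta_n\times\Delta$. We show by induction on $d$, for all $n$ at once, that its restriction to $\Theta_d\times\Delta$ takes gaunt values and is given by a formula depending only on the signs. Passing to the opposite cylinder, we may assume $\epsilon_0=+$. If $d=0$ or $n=1$, the formula is $\theta\times[m]$, by Lemma~\ref{lem.one} in the latter case.

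Otherwise, let $\theta=[\theta_1,\dots,\theta_r]$. Lemma~\ref{lem.homs} describes $\theta\odot[m]$ in terms of the categories $\theta_l\odot'[m]$ and their maps to $\ast\odot'[m]$. These are gaunt by induction, so $\theta\odot[m]$ is gaunt.

It remains to describe the effect of a morphism. A map $f:\theta\to[\zeta_1,\dots,\zeta_s]$ consists of a monotone map $f:[r]\to[s]$ and maps $f_{lk}:\theta_l\to\zeta_k$ for $f(l-1)<k\le f(l)$. These satisfy $q_k\circ f=\Sigma f_{lk}\circ q_l$. So for $g$ in $\Delta$, naturality forces $f\odot g$ to send $(a,i)$ to $(fa,gi)$, and to send a tuple $(z_l)$ to the tuple with $k$th entry $(f_{lk}\odot'g)(z_l)$.

Gaunt categories form an ordinary category, so this determines the functor on $\Theta_d\times\Delta$. The descriptions for different $d$ come from one recursion and are therefore compatible. By Lemma~\ref{lem.unit}, the resulting equivalence automatically respects the identifications $X\odot\ast\simeq X$.
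\end{proof}

We end the section by computing the signs that go with the looping property. Here $\overline{TX}$ denotes $TX$ with each end collapsed to a point.

\begin{proposition}\label{prop.loop}
Let $\odot$ be a cylinder on $\Cat_n$, $n\ge1$, with a bipointed equivalence $\overline{TX}\simeq\Sigma X$ natural in $X\in\Cat_{n-1}$. Then $\odot$ is nondegenerate, and $\epsilon_k=(-1)^k$.
\end{proposition}
\begin{proof}
Taking $X=\ast$ gives $\epsilon_0=+$. It suffices to show, for $n\geq2$, that the opposite of $\odot'$ again satisfies the hypothesis.

By Lemmas~\ref{lem.square} and~\ref{lem.collage}(1), a functor $T\Sigma Z\to\cC$ whose ends are constant at $x$ and $y$ consists of two objects of $\cC(x,y)$ and a functor $T'Z\to\cC(x,y)$ whose ends are constant at those objects. So $\overline{T\Sigma Z}\simeq\Sigma\,\overline{T'Z}$, and hence $\overline{T'Z}\simeq\Sigma Z$ naturally in $Z\in\Cat_{n-2}$. The object $0\in\Sigma Z$ corresponds to the arrow $(0,0)\to(0,1)$. In the diagonal $T'Z$ this arrow is followed by the copy of $Z$ at height $1$, so it corresponds to the end $i_1$. Likewise $1$ corresponds to $i_0$. Thus the equivalence exchanges the base points, as required.
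\end{proof}

\begin{remark}
These signs are the alternation between ``elements'' and ``coelements'' observed in \cite[Example 7.3]{JFS}. By Propositions~\ref{prop.signs} and~\ref{prop.loop}, the looping property determines the lax arrow category, with its composition, even if no associativity is assumed.
\end{remark}

\section{Classification of monoidal structures}\label{sec.class}

We now need two results from the literature. In the first, (1) and (2) come from Theorems A and B of \cite{Cam} and the construction given there. Part (3) is the suspension formula \cite[Lemma 2.5.1]{Mas}; compare \cite[Lemma 4.7]{JFS}. It fixes our convention for the order of the factors.

\begin{theorem}\label{thm.gray}
There is a biclosed monoidal structure $\boxtimes$ on $\Cat_\omega$ with the following properties.
\begin{enumerate}
\item $[1]^{\boxtimes k}$ is the lax $k$-cube, which has dimension $k$. The structure descends along each localization $\tau_n$ to a biclosed monoidal structure on $\Cat_n$.
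\item The pushout product of $\partial D_i\to D_i$ and $\partial D_j\to D_j$ is a cobase change of $\partial D_{i+j}\to D_{i+j}$. In particular $\Cat_i\boxtimes\Cat_j\subseteq\Cat_{i+j}$.
\item Collapsing the two ends of $X\boxtimes[1]$ gives $\Sigma X$, naturally in $X$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Loubaton {\cite[first theorem of the introduction]{Lou}}]\label{thm.lou}
Let $1\le r<\omega$. Consider the functor
\[E_\bullet\longmapsto\Bigl(E_0\to\int^{[m]\in\Delta}E_m\boxtimes[m]\Bigr)\]
from Segal objects in $\Cat_{r-1}$ to arrows $A_0\to A_1$ with $A_0\in\Cat_{r-1}$ and $A_1\in\Cat_r$. It has a right adjoint, the \v Cech nerve, which is fully faithful on the essentially surjective arrows.
\end{theorem}

Only the cylinder of $\boxtimes$ enters this statement. By Proposition~\ref{prop.signs} and Lemma~\ref{lem.reverse}, it therefore does not depend on the model or the convention chosen for the Gray product.

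Let $J$ be the free monoidal $(\infty,1)$-category on the pointed category $(\Delta,[0])$. By the formula for free algebras \cite[\S3.1.3]{HA}, it is the James construction
\[J=\colim_{r\in\mathbb I}\Delta^{\times r}.\]
Here $\mathbb I$ is the category of finite, possibly empty, linearly ordered sets and monotone injections, and injections act by inserting copies of $[0]$. For any biclosed monoidal structure $\otimes$ on $\Cat_n$, $n\geq1$, the inclusion of $\Delta$ extends to a monoidal functor $g_\otimes:J\to\Cat_n$.

\begin{lemma}\label{lem.dense}
The functor $g_\boxtimes:J\to\Cat_n$ is dense.
\end{lemma}
\begin{proof}
The nerve for finite $n$ is the restriction of the nerve for $n=\omega$, so we assume $n=\omega$.

On $\Cat_r$, the functor $\cC\mapsto(\iota_{r-1}\cC\to\cC)$ is fully faithful and right adjoint to taking the target. Its \v Cech nerve $\check\cC_\bullet$ is thus given by $\maps(X,\check\cC_m)=\maps(X\boxtimes[m],\cC)$ for $X\in\Cat_{r-1}$. By Theorem~\ref{thm.lou}, the functor $\cC\mapsto\check\cC_\bullet$ is fully faithful. By induction on $r$, so is
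\[\Cat_r\to\mathcal P(\Delta^{\times r}),\qquad\cC\mapsto\maps([m_1]\boxtimes\dots\boxtimes[m_r],\cC),\]
where $\mathcal P$ denotes presheaves of spaces. (For $r=2$ this is due to Abell\'an \cite{Abe}.) Hence for any $\cC\in\Cat_\omega$, the tautological diagram on $\Delta^{\times r}_{/\cC}=\Delta^{\times r}_{/\iota_r\cC}$ has colimit $\iota_r\cC$.

Pullback along the right fibration $J_{/\cC}\to J$ preserves colimits, so $J_{/\cC}=\colim_{\mathbb I}\Delta^{\times r}_{/\cC}$. The tautological diagram on $J_{/\cC}$ therefore has colimit $\colim_{r\in\mathbb I}\iota_r\cC$. This last diagram consists of subobjects of $\cC$, so it factors through the cardinality functor $\mathbb I\to\bN$. That functor is cofinal: the full subcategory of sets with at least $k$ elements is contracted by the natural maps $R\to R\sqcup\{1,\dots,k\}\leftarrow\{1,\dots,k\}$ into the ordinal sum. So the colimit is $\colim_{\bN}\iota_r\cC=\cC$.
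\end{proof}

\begin{proposition}\label{prop.rigid}
Let $\otimes$ be a biclosed monoidal structure on $\Cat_n$ whose cylinder is equivalent to that of $\boxtimes$. Then the identity lifts to a monoidal equivalence $(\Cat_n,\boxtimes)\to(\Cat_n,\otimes)$, uniquely up to contractible choice.
\end{proposition}
\begin{proof}
The assignment $Y\mapsto-\otimes Y$ is a monoidal functor $R$ to the endofunctors of $\Cat_n$ under reversed composition. By freeness of $J$, the composite $R\circ g_\otimes$ is determined by the pointed functor $[m]\mapsto-\otimes[m]$, that is, by the cylinder. Evaluating at $\ast$ recovers $g_\otimes$. So $g_\otimes\simeq g_\boxtimes$ as plain functors.

Let $L_\otimes,L_\boxtimes:\mathcal P(J)\to\Cat_n$ be the cocontinuous extensions. They are monoidal for Day convolution and equivalent as plain functors. By Lemma~\ref{lem.dense}, $L_\boxtimes$ is a localization. The universal property of monoidal localizations \cite[Proposition 4.1.7.4]{HA} gives a monoidal functor $F$ with $L_\otimes\simeq F\circ L_\boxtimes$. Its underlying functor is equivalent to the identity.

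The same universal property shows that restriction to $\Delta$ is a monomorphism from the space of monoidal equivalences to the space of pointed functors $\Delta\to\Cat_n$. This restriction factors through the space of autoequivalences of $\Cat_n$. There the component of the identity is contractible, by Lemma~\ref{lem.unit}. The component of the inclusion $\Delta\to\Cat_n$ is contractible as well. So the nonempty space of lifts of the identity is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dim}]
Reversals preserve dimension, so (2) implies (1). Assume (1). By Proposition~\ref{prop.nondeg}, the cylinders of $\otimes$ and $\boxtimes$ are both nondegenerate, with $\epsilon_0=+$. By Lemma~\ref{lem.reverse}, there is exactly one $S$ as in (2) for which $\boxtimes^S$ has the same signs as $\otimes$. Conjugating by $\rho_S$, we may assume $S=\emptyset$. Now apply Propositions~\ref{prop.signs} and~\ref{prop.rigid}.
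\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.loop}]
By adjunction and the Yoneda lemma, the looping property amounts to a natural bipointed equivalence $\overline{TX}\simeq\Sigma\tau_{n-1}X$. The Gray product has one by Theorem~\ref{thm.gray}(3). By Proposition~\ref{prop.loop}, any other structure with this property has a nondegenerate cylinder with the same signs. Apply Propositions~\ref{prop.signs} and~\ref{prop.rigid} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.two}]
Call $\otimes$ Cartesian if the projection $X\otimes Y\to X\times Y$ is always an equivalence. Such a structure makes $\Cat_n$ an algebra among $(\infty,1)$-categories with finite products and product-preserving functors. In that setting finite products are also coproducts, so the space of Cartesian structures is contractible \cite[Proposition 2.4.3.9]{HA}. For $n=1$, every structure is Cartesian by Lemma~\ref{lem.one}.

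Let $n=2$. Then $H_1$ is automatically a $1$-category, so by Proposition~\ref{prop.interval} it is $[1]$, $[1]^\op$, or $\ast$. Exchanging the factors of $\otimes$ exchanges the two base points of $H_1$, which is the diagonal of $[1]\otimes[1]$. So the first two values are realized by the Gray product and its reverse. By Propositions~\ref{prop.signs} and~\ref{prop.rigid}, each accounts for one contractible component.

Suppose $H_1=\ast$. By Lemma~\ref{lem.ends} in each variable, $\Sigma Y\otimes\Sigma Z$ is a category over $[1]\times[1]$ whose edges are copies of $\Sigma Y$ and $\Sigma Z$. Let $Y\bullet Z\in\Cat_1$ be its category of diagonal morphisms. Colimits of collages are computed pointwise, so $\bullet$ is cocontinuous in each variable. Lemma~\ref{lem.one} for the derivative gives $Y\bullet\ast=T'Y\simeq Y$. Exchanging the factors gives $\ast\bullet Z\simeq Z$. So $\bullet$ is a cylinder on $\Cat_1$ with interval $[1]$, and Lemma~\ref{lem.one} shows that $Y\bullet Z\to Y\times Z$ is an equivalence. Therefore $\Sigma Y\otimes\Sigma Z\to\Sigma Y\times\Sigma Z$ is an equivalence. Suspensions and $\ast$ generate $\Cat_2$ under colimits, so $\otimes$ is Cartesian.
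\end{proof}

\section{Partially lax squares}\label{sec.weights}

We work in $\Cat_\omega$ until the last proof. Fix a weight $w$. Call a tuple $(i_1,\dots,i_r)$ \emph{tight} if $w(\sum i_a)=\sum w(i_a)$, and \emph{slack} otherwise. Subadditivity gives, for any block of consecutive entries:
\begin{itemize}
\item[$(\star)$] a tuple is tight if and only if the block is tight and the tuple obtained by replacing the block with its sum is tight.
\end{itemize}
This is the condition defining the idempotent cocycles of \cite{HLS}, here for the monoid $\bN$.

Let $x_a:D_{i_a}\to X_a$ be morphisms, where objects are allowed, and put $N=\sum i_a$. By Theorem~\ref{thm.gray}(2), $D_{i_1}\boxtimes\dots\boxtimes D_{i_r}$ is built by attaching one cell for each tuple of cells of the factors. Exactly one of these has dimension $N$. We write $x_1\cdots x_r$ for its image in $X_1\boxtimes\dots\boxtimes X_r$.

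\begin{definition}
For $N\geq1$, a functor $\phi:X_1\boxtimes\dots\boxtimes X_r\to\cC$ is \emph{thin at} $(x_1,\dots,x_r)$ if the composite $D_{i_1}\boxtimes\dots\boxtimes D_{i_r}\to\cC$ lands in $\iota_{N-1}\cC$. It is \emph{admissible} if it is thin whenever $(i_1,\dots,i_r)$ is slack.
\end{definition}

Counting dimensions of cells gives three facts. Thinness is equivalent to invertibility of $\phi(x_1\cdots x_r)$. It is unaffected by replacing a block $x_a,\dots,x_b$ with its product. It is automatic if some $x_a$ of positive dimension is invertible, since $x_a$ then factors through $D_{i_a-1}$.

\begin{lemma}\label{lem.generate}
Fix $\phi$, a slot $a$, a dimension $l$, and morphisms in the other slots. Then $\phi$ is thin at every $l$-morphism of $X_a$ in each of the following cases:
\begin{enumerate}
\item $X_a$ is a colimit, and $\phi$ is thin at the $l$-morphisms coming from its terms;
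\item $X_a$ is obtained from $Y_1\boxtimes\dots\boxtimes Y_s$ by inverting some morphisms, and $\phi$ is thin at all products $y_1\cdots y_s$ of total dimension $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an $l$-morphism good if $\phi$ is thin at it. Invertible morphisms are good. Composites of good morphisms are good, since a composite factors through a pushout of copies of $D_l$, the Gray product preserves that pushout, and $\iota_{N-1}\cC\to\cC$ is a monomorphism. So the maps $\theta\to X_a$ sending every $l$-morphism to a good one satisfy the Segal and completeness conditions. They define a subobject $X'\to X_a$, and we must show that $X'=X_a$.

In (1), every term of the colimit maps into $X'$, so the colimit does too. In (2), note that a $k$-morphism with boundary in $X'$ lies in $X'$ whenever $k\ne l$. Attaching cells one at a time shows that every Gray product of walking morphisms of the $Y_j$ maps into $X'$. By colimits, so does $Y_1\boxtimes\dots\boxtimes Y_s$. Finally, a monomorphism has the right lifting property against the split epimorphisms $D_{k+1}\to D_k$, and hence against any map that inverts morphisms.
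\end{proof}

Write $[X,\cC]$ for either of the two internal homs of $\boxtimes$. We need the expected fact that a transfor with invertible components is invertible.

\begin{lemma}\label{lem.pointwise}
Let $\alpha$ be a $(k+1)$-morphism of $[X,\cC]$. Suppose that the corresponding functor on $X\boxtimes D_{k+1}$, respectively $D_{k+1}\boxtimes X$, is thin at the top cell of $D_{k+1}$ paired with any morphism of $X$. Then $\alpha$ is invertible.
\end{lemma}
\begin{proof}
The cylinders of $\boxtimes$ and of its reverse are both nondegenerate, by Proposition~\ref{prop.nondeg}. The two cases are therefore alike, and we treat the first.

We begin with a claim about any nondegenerate cylinder on $\Cat_\omega$. Suppose that $\psi:TY\to\cC$ carries $TD_j$ into $\iota_j\cC$, for every $j$ and every $j$-morphism of $Y$. Then $\psi$ factors through $p:TY\to Y$.

Since $[1]\to\ast$ is an epimorphism, so is $p$. The claim therefore passes to colimits in $Y$, and we prove it for $Y=D_i$ by induction. The case $i=0$ is clear. For $Y=\Sigma Z$, the hypothesis for $j=0$ says that $\psi$ factors through the collapse $\Sigma T'Z$. This gives $\psi':T'Z\to\cC(x,y)$. The hypothesis for $j+1$ and Lemma~\ref{lem.square}(3) show that $\psi'$ carries $T'D_j$ into $\iota_j\cC(x,y)$. By induction $\psi'$ factors through $Z$, which proves the claim.

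Now let $q:TD_k\to\Sigma^kH_k\simeq D_{k+1}$ be the iterated collapse. It has a section, by Lemma~\ref{lem.square}(3). By naturality for $\emptyset\to\ast$, its restriction to $T\partial D_k$ factors through $p$. Put
\[\psi=\alpha\circ(X\boxtimes q):X\boxtimes D_k\boxtimes[1]\to\cC,\]
and let $e$ be the arrow of $[1]$. Then $\psi$ is thin at every $(x,z,e)$. If $z$ is the top cell, this is the hypothesis. If $z$ is an identity or lies in $\partial D_k$, it holds by dimension. By Lemma~\ref{lem.generate}(2), the claim applies to $Y=X\boxtimes D_k$. So $\alpha q:TD_k\to[X,\cC]$ factors through $D_k$. Since $q$ has a section, $\alpha$ also factors through $D_k$, and is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.weights}]
By $(\star)$ and the three facts above, admissible functors are closed under substitution. All functors of zero or one variable are admissible. So they form a nonsymmetric suboperad of $(\Cat_\omega,\boxtimes)$. The admissible functors on $(X_1,\dots,X_r)$ are corepresented by the category $L(X_1,\dots,X_r)$ obtained from the Gray product by inverting all $x_1\cdots x_r$ with slack dimensions. Put $X\boxtimes_wY=L(X,Y)$.

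\textbf{Associativity.} To see that this operad is a monoidal category, we must show that its universal morphisms compose. Single out a block, and write $X_1\boxtimes\dots\boxtimes X_r=A\boxtimes U\boxtimes B$ with $U=X_a\boxtimes\dots\boxtimes X_b$. Put $V=L(X_a,\dots,X_b)$. The map $A\boxtimes U\boxtimes B\to A\boxtimes V\boxtimes B$ is an epimorphism. So it suffices to show that every admissible $\phi$ factors through it, and that the result is admissible with $V$ as a single slot.

Let $u=x_a\cdots x_b$ have slack dimensions. By $(\star)$, $\phi$ is thin at $(x_1,\dots,u,\dots,x_r)$ for every choice of the other entries. By Lemma~\ref{lem.generate}(2), it is thin at $(y,u,z)$ for all morphisms $y$ of $A$ and $z$ of $B$. Two applications of Lemma~\ref{lem.pointwise} show that $u$ becomes invertible in $[A,[B,\cC]]$. This gives the factorization.

Its admissibility can be tested on products $x_a\cdots x_b$ in the slot $V$, by Lemma~\ref{lem.generate}(2). There it follows from $(\star)$ and the admissibility of $\phi$.

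\textbf{Colimits and finite $n$.} By Lemma~\ref{lem.generate}(1), admissibility can be tested on the terms of a colimit in either variable. So $\boxtimes_w$ is biclosed. Its internal homs are subobjects of those of $\boxtimes$. By Theorem~\ref{thm.gray}(1), they are therefore $n$-categories whenever the target is. Hence $\boxtimes_w$ descends along $\tau_n$ to a biclosed monoidal structure on $\Cat_n$.

\textbf{Telling the structures apart.} If $(k,1)$ is slack, the only $(k+1)$-cell of $D_k\boxtimes D_1$ is inverted, so $D_k\boxtimes_wD_1$ has dimension $k$. If $(k,1)$ is tight, the functor $q:D_k\boxtimes D_1\to D_{k+1}$ of the previous proof is admissible, because its restriction to $\partial D_k\boxtimes D_1$ factors through $p$. Then $D_{k+1}$ is a retract of $D_k\boxtimes_wD_1$, which thus has dimension $k+1$. These dimensions are unchanged by $\tau_n$ for $k<n$, and by conjugation with a reversal.

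For a set $E$ of positive even integers, let $w(i)=2$ for $i\in E$ and $w(i)=1$ for all other $i>0$. This is a weight, and $(2k-1,1)$ is tight exactly when $2k\in E$. So for $n=\omega$, different sets $E$ give nonconjugate structures.

Finally take $E=\{2\}$ and $n\ge3$. Both $D_1\boxtimes_wD_1$ and $D_2\boxtimes_wD_1$ have dimension $2$. The first excludes the Cartesian product, and the second excludes every $\boxtimes^S$.
\end{proof}

\begin{thebibliography}{CKM}

\bibitem[Abe]{Abe} F.~Abell\'an, \emph{Comparing lax functors of $(\infty,2)$-categories}, arXiv:2311.12746.

\bibitem[ABS]{ABS} F.~A. Al-Agl, R.~Brown, and R.~Steiner, \emph{Multiple categories: the equivalence of a globular and a cubical approach}, Adv. Math. 170 (2002).

\bibitem[AM]{AM} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem[BSP]{BSP} C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. 34 (2021).

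\bibitem[BW]{BW} H.-J. Baues and G.~Wirsching, \emph{Cohomology of small categories}, J. Pure Appl. Algebra 38 (1985).

\bibitem[BG]{BG} J.~Bourke and N.~Gurski, \emph{A cocategorical obstruction to tensor products of Gray-categories}, Theory Appl. Categ. 30 (2015), 387--409.

\bibitem[Cam]{Cam} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[CKM]{CKM} T.~Campion, K.~Kapulkin, and Y.~Maehara, \emph{A cubical model for $(\infty,n)$-categories}, arXiv:2005.07603.

\bibitem[CM]{CM} T.~Campion and Y.~Maehara, \emph{A model-independent Gray tensor product for $(\infty,2)$-categories}, arXiv:2304.05965.

\bibitem[FLK]{FLK} F.~Foltz, C.~Lair, and G.~M. Kelly, \emph{Algebraic categories with few monoidal biclosed structures or none}, J. Pure Appl. Algebra 17 (1980).

\bibitem[Gra]{Gray} J.~W. Gray, \emph{Formal category theory: adjointness for $2$-categories}, Lecture Notes in Math. 391, Springer, 1974.

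\bibitem[HLS]{HLS} D.~Haile, R.~Larson, and M.~Sweedler, \emph{A new invariant for $\mathbb C$ over $\mathbb R$: almost invertible cohomology theory and the classification of idempotent cohomology classes and algebras by partially ordered sets with a Galois group action}, Amer. J. Math. 105 (1983).

\bibitem[Hau]{Hau} R.~Haugseng, \emph{Bimodules and natural transformations for enriched $\infty$-categories}, Homology Homotopy Appl. 18 (2016).

\bibitem[JFS]{JFS} T.~Johnson-Freyd and C.~Scheimbauer, \emph{(Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories}, Adv. Math. 307 (2017), arXiv:1502.06526.

\bibitem[Kan]{Kan} D.~M. Kan, \emph{On monoids and their dual}, Bol. Soc. Mat. Mexicana 3 (1958).

\bibitem[KN]{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem[Lou]{Lou} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.

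\bibitem[Lur]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mas]{Mas} N.~Masuda, \emph{The algebra of categorical spectra}, arXiv:2605.03114.

\bibitem[MPD]{Moduli} \emph{The moduli of pasting diagrams for $(\infty,n)$-categories}, arXiv:2612.47110.

\bibitem[RZ]{RZ} D.~Reutter and M.~Zetto, \emph{Cauchy completeness and dualizability in higher category theory}, arXiv:2612.51052.

\bibitem[SS]{SS} C.~Scheimbauer and T.~Stempfhuber, \emph{Relative field theories via relative dualizability}, arXiv:2312.05051.

\bibitem[Ver]{Ver} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. 219 (2008).

\end{thebibliography}

\end{document}
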